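\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\newcommand{\Core}{\mathbf{Core}}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\Atom}{\mathbf{Atom}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\oM}{\overline{\mathcal M}}
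\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title[A torus of one's own]{A torus of one's own:\\ good moduli spaces of Gorenstein curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battistella, Di Lorenzo and Pernice determined which open substacks of the stack $\G_{1,n}$ of pointed Gorenstein curves of genus one have a proper good moduli space. We give an elementary proof of their theorem. It rests on writing $\G_{1,n}$ as the quotient by $\Gm$ of a variety that is projective over the affine plane. The same presentation gives a short proof of their projectivity criterion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A moduli stack can be studied through its families or, with some luck, through a presentation as a quotient. This paper is about a lucky case, in which the group is one-dimensional.

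Let $\G_{1,n}$ be the stack of connected, reduced, projective Gorenstein curves $C$ of arithmetic genus one, with distinct smooth markings $p_1,\dots,p_n$ making $\omega_C(p_1+\dots+p_n)$ ample. It contains the Deligne--Mumford compactification $\oM_{1,n}$ and those of Smyth \cite{Smyth}.

\begin{question}
Which compact moduli spaces can be carved out of $\G_{1,n}$?
\end{question}

Bozlee, Kuo and Neff \cite{BKN} found all the proper Deligne--Mumford open substacks. They also defined open substacks $\oM_{1,n}(c)$ that may have infinite stabilisers, indexed by certain functions $c$ on the partitions of $\{1,\dots,n\}$ (Definition~\ref{def:BKN}). The complete answer is the main theorem of Battistella, Di Lorenzo and Pernice \cite[Theorem 1.3]{BDP}.

\begin{theorem}[Theorem~\ref{thm:classification}]\label{intro:main}
The open substacks of $\G_{1,n}$ that have a proper good moduli space are precisely the $\oM_{1,n}(c)$, as $c$ ranges over the BKN functions.
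\end{theorem}

The proof in \cite{BDP} uses the existence criterion of Alper, Halpern-Leistner and Heinloth \cite{AHLH}. The criterion is verified on a stack built from the logarithmic contractions of \cite{RSW}, and then transferred to $\oM_{1,n}(c)$ by descent theorems for $\Theta$- and $S$-completeness. The converse uses the \'etale local structure of stacks and the equivariant deformation theory of elliptic singularities. We replace all of this by the following observation.

\begin{theorem}[Theorem~\ref{thm:tower}]\label{intro:tower}
Let $Y_n\to\G_{1,n}$ be the $\Gm$-torsor of the Hodge bundle. Then $Y_1=\A^2$, and $Y_{n+1}$ is the universal curve over $Y_n$. In particular, $Y_n$ is a variety, projective over $\A^2$.
\end{theorem}

The fixed components of $Y_n$ are indexed by partitions, and the two partitions attached to a curve in \cite{BKN} record the two ends of its orbit. The good moduli spaces are obtained by gluing spectra of rings of invariants, so they are in fact schemes. Their properness, and the classification, are read off from the way an orbit breaks into a chain of orbits. The only inputs about genus one are the Weierstrass normal form and Smyth's list of curves. We do not assume that any compactification of $\mathcal M_{1,n}$ is proper.

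The proof of Theorem~\ref{intro:main} is complete at the end of Section~\ref{sec:classification}. In Section~\ref{sec:projectivity} we also recover the second main result of \cite{BDP}, the numerical criterion for projectivity.

\subsection*{Earlier work}
Theorem~\ref{intro:tower} is the Gorenstein analogue of Knudsen's theorem on stable curves \cite{Knudsen}, and we use his two constructions. Lekili and Polishchuk \cite{LP} treated the open part of $Y_n$ consisting of curves without tails: it is affine, and adding a marking gives the affine universal curve. Pernice \cite{Pernice} studied contraction for curves with $A_r$-singularities. Our local computation at a singular point is an instance of unprojection \cite{PR}.

Once Theorem~\ref{intro:tower} is known, Theorem~\ref{intro:main} follows the pattern found by Bia\l ynicki-Birula and Sommese \cite{BS} and by Gross \cite{Gross} for $\mathbb C^*$-actions on compact normal spaces; see Zhang \cite{Zhang} for an algebraic account. BKN functions correspond to their semi-sections, and testing properness on chains of orbits is their idea. We do not invoke their theorems, since a direct argument is short in our case. The names of the strata are taken from \cite{BDP}.

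\subsection*{Notation and conventions}
The ground field $k$ is algebraically closed of characteristic zero, $T=\Gm$, and $n\geq1$. Varieties are integral and separated. Points are $k$-points unless otherwise stated; what we prove about them also holds over any algebraically closed extension of $k$. The set of partitions of $[n]=\{1,\dots,n\}$ is $\Pi_n$, and $|P|$ is the number of blocks of $P$. We write $P\preceq Q$ if $Q$ refines $P$. The largest element is the discrete partition $\disc$, and we adjoin a symbol $-\infty$ smaller than every partition.

\section{Preliminaries on good quotients}

Let $U$ be a variety with a $T$-action. A \emph{good quotient} is an invariant affine morphism $q\colon U\to M$ to an algebraic space, such that $\OO_M=(q_*\OO_U)^T$. By Serre's criterion \cite[Proposition 3.3]{Alper}, this is the same as a good moduli space $[U/T]\to M$. The map $q$ is surjective, and two points have the same image exactly when their orbit closures meet in $U$ \cite[Theorem 4.16]{Alper}.

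Let $K$ be the algebraically closed field of Puiseux series in $\varpi$, with valuation $\val$ and valuation ring $R$. A \emph{reduction} of $\gamma\in U(K)$ in $U$ is the closed point of an $R$-point of $U$ that extends $\varpi^r\cdot\gamma$, for some $r\in\QQ$.

\begin{lemma}\label{lem:valuative}
Let $q\colon U\to M$ be a good quotient. If $M$ is proper, then for every $\gamma\in U(K)$:
\begin{enumerate}
\item[(E)] $\gamma$ has a reduction in $U$;
\item[(S)] the orbit closures of any two reductions of $\gamma$ in $U$ meet in $U$.
\end{enumerate}
The converse holds if $M$ is a scheme of finite type.
\end{lemma}

\begin{proof}
We first show that every extension $\Spec R\to M$ of $q(\gamma)$ lifts to an extension of some $\varpi^r\gamma$. Write $U\times_M\Spec R=\Spec A$. The ring $A$ is graded, and is generated over $A_0=R$ by finitely many homogeneous elements $g_i$ of degrees $d_i\neq0$. We need an $r$ such that $\val g_i(\gamma)+rd_i\geq0$ for all $i$. This is a lower bound on $r$ if $d_i>0$, and an upper bound if $d_i<0$. The bounds are compatible, because $g_i^{-d_j}g_j^{d_i}\in R$ whenever $d_i>0>d_j$.

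Thus (E) says that $q(\gamma)$ extends over $R$, and (S) says that all its extensions have the same closed point. Both hold if $M$ is proper. If $M$ is a scheme, two extensions with the same closed point lie in a common affine chart, and so coincide. The converse is then the valuative criterion, which for schemes of finite type over $k$ can be tested on germs of curves, and hence on $R$.
\end{proof}

For a point $y$ we write
\[y^+=\lim_{t\to0}t\cdot y,\qquad y^-=\lim_{t\to\infty}t\cdot y,\]
whenever these \emph{limits} exist. If $L$ is an equivariant line bundle and $f$ is a fixed point, $w_L(f)$ is the weight of $T$ on the fibre $L_f$. It is locally constant in $f$.

\begin{lemma}\label{lem:weights}
Let $s$ be an invariant section of $L$ with $s(y)\neq0$. If $y^\pm$ exists, then $\pm w_L(y^\pm)\geq0$, with equality if and only if $s(y^\pm)\neq0$.
\end{lemma}

\begin{proof}
The orbit map extends to the affine line with coordinate $t^{\pm1}$. The pullback of $L$ is equivariantly the product of this line with $L_{y^\pm}$. In this trivialisation $s$ is a non-zero multiple of $t^{w_L(y^\pm)}$.
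\end{proof}

\section{Gorenstein curves of genus one, one marking at a time}

\subsection{Curves and their levels}
We recall Smyth's description of connected, reduced Gorenstein curves of arithmetic genus one \cite[\S2, Lemmas 3.1 and 3.3]{Smyth}. Such a curve consists of a \emph{core} and of nodal trees of smooth rational curves, the \emph{tails}, each attached by a node at a smooth point of the core. The core has trivial dualising sheaf. It is a smooth curve, a nodal cubic, a nodal ring of lines, or a union of $m\geq1$ rational \emph{branches} through an \emph{elliptic $m$-fold point}.

In the last case the normalisation of the core consists of $m$ copies of $\PP^1$, with coordinates $t_1,\dots,t_m$ centred at the singularity. A tuple of germs $(g_1,\dots,g_m)$ is regular at the singularity if and only if
\begin{equation}\label{eq:elliptic}
g_1(0)=\dots=g_m(0),\qquad g_1'(0)+\dots+g_m'(0)=0.
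\end{equation}
The dualising sheaf of the core is generated by $(dt_i/t_i^2)_i$. Translating any of the affine coordinates $1/t_i$ is an automorphism of the core that preserves this generator. Rescaling all the $t_i$ by the same factor is an automorphism that rescales it.

Put $\Sigma=p_1+\dots+p_n$, and call markings and nodes \emph{special}. Then $\omega_C(\Sigma)$ is ample exactly when each branch of the elliptic point, if there is one, carries a special point, and all other components are stable in the usual sense.

The \emph{core level} $\core(C)\in\Pi_n$ has one block for each tail, consisting of its markings, and a singleton for each marking on the core. If $C$ has an elliptic point, the connected components of its complement divide the markings into the \emph{singularity level} $\sing(C)\in\Pi_n$. Otherwise $\sing(C)=-\infty$. Clearly $\sing(C)\preceq\core(C)$. Every pair $P\preceq Q$ with $Q\in\Pi_n$ occurs: take a core with one branch for each block of $P$ (a smooth core if $P=-\infty$), and place a marking or a tail for each block of $Q$.

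\begin{definition}\label{def:BKN}
A \emph{BKN function} is a map $c\colon\Pi_n\to[0,1]$ such that, whenever $P\prec Q$, either $c(P)=1$ or $c(Q)=0$. We set $c(-\infty)=1$. The substack $\oM_{1,n}(c)\subseteq\G_{1,n}$ is defined by the conditions
\[c(\sing C)>0,\qquad c(\core C)<1.\]
The constant function $1$ gives the empty substack.
\end{definition}

\subsection{The universal curve}
Let $\lambda$ be the Hodge line bundle on $\G_{1,n}$, with fibres $H^0(C,\omega_C)$. Let $Y_n$ be the stack of curves in $\G_{1,n}$ together with a generator $\eta$ of $\lambda$. We let $t\in T$ act by $\eta\mapsto t^{-1}\eta$, so that $\G_{1,n}=[Y_n/T]$.

\begin{theorem}\label{thm:tower}
\leavevmode
\begin{enumerate}
\item[(i)] $Y_1=\A^2$, with weights $4$ and $6$.
\item[(ii)] $Y_{n+1}$ is equivariantly isomorphic to the universal curve over $Y_n$. The projection $Y_{n+1}\to Y_n$ restricts both levels from $[n+1]$ to $[n]$.
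\item[(iii)] $Y_n$ is a normal variety, flat and projective over $\A^2$, with an ample equivariant line bundle. Its general point is a smooth curve.
\end{enumerate}
\end{theorem}

\begin{proof}
A curve in $\G_{1,1}$ is irreducible. So (i) is the Weierstrass normal form $\zeta^2=\xi^3+a_4\xi+a_6$, $\eta=d\xi/\zeta$; see for instance \cite[\S1.3 and Theorem 1.4.2]{LP}.

Assume (iii) for $Y_n$, and let $Z\to Y_n$ be the universal curve. It is flat and polarised by $\omega(\Sigma)$, its fibres are reduced, and its generic fibre is smooth and connected. Hence $Z$ is a variety, normal by Serre's criterion. It is therefore enough to prove (ii), which then gives (iii) for $Y_{n+1}$. We work with families over a scheme $S$ of finite type over $k$, and dualising sheaves are relative to $S$.

\medskip\noindent\textbf{Stabilisation.}
Let $C\to S$ be a family in $\G_{1,n}$, and let $x$ be any section, with ideal $I$. Put $\omega_C(x)=\mathcal Hom(I,\omega_C)$. The sheaf $I$ is $S$-flat with torsion-free fibres, so on each fibre its higher $\mathcal Ext$ sheaves into the dualising sheaf vanish. It follows that they vanish on $C$, and that $\omega_C(x)$ commutes with base change \cite[Theorem 1.10]{AK}. By duality, $\omega_C(x)/\omega_C=\mathcal Ext^1(x_*\OO_S,\omega_C)=x_*\OO_S$. Define
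\[\F=\text{the pushout of }\ \omega_C(\Sigma)\leftarrow\omega_C\to\omega_C(x),\qquad \rho\colon C^\st=\Proj\Sym\F\to C.\]
The $n+1$ summands of $\F/\omega_C=\bigoplus_i p_{i*}\OO_S\oplus x_*\OO_S$ define sections $p_1,\dots,p_{n+1}$ of $C^\st$. The construction commutes with base change.

We check that $C^\st$ is flat over $S$. It suffices to treat the universal case $S=Z$, which is integral. For $d\geq1$ there is an exact sequence
\[\Sym^{d-1}\F\otimes\omega_C(\Sigma)\to\Sym^d\F\to x_*\OO_S\to0.\]
The first arrow is injective over the generic point of $S$, where $\F$ is invertible. Its source is $S$-flat by induction on $d$. So the arrow is injective, and $\Sym^d\F$ is flat.

\medskip\noindent\textbf{The fibres.}
Let $S=\Spec k$. Then $\rho$ is an isomorphism away from $x$, and we claim the following.
\begin{enumerate}
\item[(a)] If $x$ is smooth and unmarked, then $C^\st=C$ and $p_{n+1}=x$.
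\item[(b)] If $x=p_i$, a line carrying $p_i$ and $p_{n+1}$ is attached at $x$.
\item[(c)] If $x$ is a node, a line carrying $p_{n+1}$ is inserted at $x$.
\item[(d)] If $x$ is an elliptic $m$-fold point, it becomes an elliptic $(m+1)$-fold point, and the new branch carries $p_{n+1}$.
\end{enumerate}
Case (a) is clear. In case (b), let $t$ be a parameter at $x$. Locally $\F$ has two generators $u,v$ and one relation $t(u-v)=0$, and the two markings are at $u=0$ and $v=0$.

In cases (c) and (d), let $(\OO,\mm)$ be the local ring of $x$, let $\widetilde\OO$ be its normalisation, and trivialise $\omega_C$ at $x$. Choose $h\in\widetilde\OO$ with $h_1(0)=0$ and $h_2(0)=1$ in case (c), and with all $h_i(0)=0$ and $\sum h_i'(0)=-1$ in case (d). Then $h\notin\OO$ and $h\mm\subseteq\mm$. As $\F_x/\OO$ has length one, $\F_x=\OO+\OO h$. So over $\Spec\OO$ we have
\[C^\st=\{[u:v]\in\PP^1_\OO\ :\ gv=(gh)u\ \text{ for all }g\in\mm\}.\]
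The fibre over $x$ is the whole line $\Gamma=\PP^1$, and $p_{n+1}$ is its point $u=0$. At that point the ideal $J$ of $\Gamma$ satisfies $J\subseteq(u/v)J$. So $J$ vanishes there by Nakayama's lemma, and $p_{n+1}$ is a smooth point.

On the chart $u=1$, every function can be written as $g+p(v)$ with $g\in\mm$ and $p\in k[v]$. The homomorphism $g+p(v)\mapsto(g+p(h),p)$ therefore identifies the ring of this chart with
\[\{(G,p)\in\widetilde\OO\times k[v]\ :\ G-p(h)\in\mm\}.\]
In case (c) the condition reads $G_1(0)=p(0)$ and $G_2(0)=p(1)$, which describes two nodes. In case (d) it reads $G_i(0)=p(0)$ and $\sum G_i'(0)+p'(0)=0$, which is \eqref{eq:elliptic}. This proves the claim.

The list shows that $C^\st$ belongs to $\G_{1,n+1}$, and that its levels restrict to those of $C$. A function defined near $\Gamma$ is constant on $\Gamma$, so $\rho_*\OO_{C^\st}=\OO_C$. Since both curves have genus one, $R^1\rho_*\OO_{C^\st}=0$.

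Moreover, every curve $D$ of $\G_{1,n+1}$ appears in the list. If $\omega_D(p_1+\dots+p_n)$ is ample, we are in case (a). Otherwise this bundle has degree zero on the component through $p_{n+1}$, which is not all of $D$ since $n\geq1$. That component is then a line with exactly two other special points, as in (b) or (c), or a branch with no other special point, as in (d).

\medskip\noindent\textbf{Contractions are stabilisations.}
Let $D\to S$ be a family in $\G_{1,n+1}$; we still write $\Sigma=p_1+\dots+p_n$. Call $\rho\colon D\to C$ a \emph{contraction} if it sends $p_1,\dots,p_{n+1}$ to $p_1,\dots,p_n,x$ and is isomorphic to the stabilisation map on every geometric fibre. We claim that a contraction induces canonical isomorphisms
\begin{equation}\label{eq:canonical}
\rho_*\omega_D=\omega_C,\qquad\rho^*\omega_C(\Sigma)=\omega_D(\Sigma),\qquad D=C^\st.
\end{equation}
We have $R\rho_*\OO_D=\OO_C$, because this holds on fibres and both families are flat. Hence $R\rho_*$ takes the ideals of $\Sigma$ and $p_{n+1}$ in $D$ to those of $\Sigma$ and $x$ in $C$. By Grothendieck duality it takes $\omega_D$, $\omega_D(\Sigma)$, $\omega_D(p_{n+1})$ to $\omega_C$, $\omega_C(\Sigma)$, $\omega_C(x)$. It therefore takes the pushout $\omega_D(\Sigma+p_{n+1})$ to $\F$.

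Let $N$ be $\omega_D(\Sigma)$ or $\omega_D(\Sigma+p_{n+1})$. On a contracted line $\Gamma$ it has degree $0$ or $1$ respectively. Since $\Gamma$ is a scheme-theoretic fibre of $\rho$, the kernel of $N\to N|_\Gamma$ is, locally on $C$, a quotient of a sum of copies of $N$. As $R^1\rho_*N=0$ and $R^2\rho_*=0$, this kernel has no $R^1\rho_*$. So sections of $N|_\Gamma$ lift, and $\rho^*\rho_*N\to N$ is surjective.

For the first choice of $N$ this gives the second isomorphism in \eqref{eq:canonical}. For the other it gives a map $D\to C^\st$ that respects the markings and is an isomorphism over each point of $C$. Being proper, this map is a bijective closed immersion. It is an isomorphism, because $C^\st\to S$ has reduced fibres and $D$ is flat over $S$.

\medskip\noindent\textbf{Every family has a unique contraction.}
Let $\pi\colon D\to S$ be any family in $\G_{1,n+1}$, and put $L=\omega_D(\Sigma)$. Each geometric fibre $D_s$ is the stabilisation of some $C_s$. By \eqref{eq:canonical}, $L$ is semiample on $D_s$ and
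\[H^i(D_s,L^d)=H^i(C_s,\omega_{C_s}(\Sigma)^d).\]
For $i=1$ and $d\geq1$ this group vanishes by duality. Hence $\bigoplus_{d\geq0}\pi_*L^d$ is flat and commutes with base change, and $L$ is relatively semiample. The map $D\to\Proj\bigoplus\pi_*L^d$ is thus a contraction. By \eqref{eq:canonical}, any contraction of $D$ is canonically isomorphic to this one.

So stabilisation and contraction are inverse to each other. They identify the Hodge bundles by \eqref{eq:canonical}, and (ii) follows.
\end{proof}

\subsection{Levels are limits}
From now on $Y=Y_n$. For $P\in\Pi_n$, let $\Core_P$ and $\Sing_P$ be the loci in $Y$ where the respective level equals $P$, and let $\Atom_P$ be their intersection. In a curve of $\Atom_P$ each branch has exactly one special point, which we may translate to $t_i=\infty$. In particular $\Sing_\disc=\Atom_\disc$ is a single point.

\begin{proposition}\label{prop:action}
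Let $y\in Y$ and $P\in\Pi_n$.
\begin{enumerate}
\item[(i)] The point $y$ is fixed if and only if $\sing y=\core y$.
\item[(ii)] The limit $y^+$ exists and lies in $\Atom_{\core y}$. The limit $y^-$ exists if and only if $\sing y\neq-\infty$, that is, $y$ lies over $0\in\A^2$. In that case $y^-\in\Atom_{\sing y}$.
\item[(iii)] The loci $\{\core\preceq P\}$ and $\{\sing\succeq P\}$ are closed, and hence so is their intersection $\Atom_P$.
\item[(iv)] The locally closed sets $\Core_P$, $\Sing_P$ and $\Atom_P$ are irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:tower}(ii), $y$ has an elliptic point exactly when its image in $Y_1$ is the cuspidal cubic. The statements on the existence of limits follow, since $Y\to\A^2$ is proper. If $\sing y=\core y$, rescaling the branches is an automorphism of the marked curve that rescales $\eta$, so $y$ is fixed.

Suppose now that $n=2$, so that $Y$ is the Weierstrass family, with $\xi$ and $\zeta$ of weights $2$ and $3$. The core level is $12$ on the section at infinity, and $1|2$ elsewhere. On the cuspidal fibre, the singularity level is $1|2$ at the cusp, and $12$ elsewhere. The only fixed points are the cusp and the point $\infty$ of that fibre. As $t\to0$, the section at infinity flows to $\infty$, and everything else flows to the cusp. As $t\to\infty$, the smooth part of the cuspidal fibre flows to $\infty$. This proves (i)--(iii) for $n=2$.

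For general $n$, forgetting all markings but $p_i$ and $p_j$ gives an equivariant morphism $Y\to Y_2$. It commutes with limits, and it restricts both levels to $\{i,j\}$. Equality and refinement of partitions can be checked on pairs, so (i)--(iii) follow.

For (iv), let $m=|P|$, and let $Y_m^\circ\subseteq Y_m$ be the open set of curves without tails. Attaching tails gives a morphism
\[Y_m^\circ\times\prod_{S\in P,\ |S|\geq2}\oM_{0,|S|+1}\longrightarrow Y\]
with irreducible source and image $\Core_P$. Replacing $Y_m^\circ$ by its unique fixed point, we get $\Atom_P$.

For $\Sing_P$ we use induction on $n$; when $n=1$ it is a point. Let $P'$ be the restriction of $P$ to $[n-1]$, and let $X\subseteq Y$ be the universal curve over $\Sing_{P'}$. The singularity levels occurring in $X$ are $P'\cup\{\{n\}\}$, along the elliptic points, and the smaller, pairwise incomparable partitions obtained by adding $n$ to a block of $P'$. If $\{n\}\in P$, then $\Sing_P$ is closed in $X$ by (iii), and it maps bijectively, hence homeomorphically, to $\Sing_{P'}$. Otherwise $\Sing_P$ is open in $X$, so $\Sing_P\to\Sing_{P'}$ is an open map. Its fibres over the dense open set of curves without tails are affine lines. In both cases $\Sing_P$ is irreducible.
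\end{proof}

\section{Classification by chains of orbits}\label{sec:classification}

Open substacks of $\G_{1,n}$ correspond to invariant open subsets of $Y$. For a BKN function $c$, put
\[U_c=\{y\in Y\ :\ c(\sing y)>0,\ c(\core y)<1\}.\]
Its complement is the union of the closed sets $\{\sing\succeq P\}$ with $c(P)=0$ and $\{\core\preceq P\}$ with $c(P)=1$. So $U_c$ is open, and $\oM_{1,n}(c)=[U_c/T]$. Theorem~\ref{intro:main} now takes the following form.

\begin{theorem}\label{thm:classification}
An invariant open subset of $Y$ has a proper good quotient if and only if it equals $U_c$ for some BKN function $c$. The quotient is then a scheme.
\end{theorem}

The two implications are Propositions~\ref{prop:existence} and~\ref{prop:converse}. Both depend on a list of the reductions of a $K$-point.

\begin{lemma}\label{lem:chain}
Let $\gamma\in Y(K)$. There is a chain $\sing\gamma=P_0\prec P_1\prec\dots\prec P_l=\core\gamma$ such that the reductions of $\gamma$ in $Y$ are points
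\[f_0,\ y_1,\ f_1,\ \dots,\ y_l,\ f_l,\qquad\text{with}\quad f_j\in\Atom_{P_j},\quad y_j^-=f_{j-1},\quad y_j^+=f_j.\]
If $P_0=-\infty$, then $f_0$ is omitted and $y_1^-$ does not exist. In all cases $\sing y_j=P_{j-1}$ and $\core y_j=P_j$.
\end{lemma}

\begin{proof}
Embed $Y$ equivariantly as a closed subvariety of $\A^2\times\PP^N$, where $T$ acts on $\PP^N$ with weights $d_0,\dots,d_N$. Write $\gamma=(a_4,a_6,[x_0:\dots:x_N])$. The point $\varpi^r\gamma$ extends over $R$ exactly when
\[r\geq r_{\min}=\max(-\val(a_4)/4,\ -\val(a_6)/6).\]
Here $r_{\min}$ is finite if and only if $\sing\gamma=-\infty$. The corresponding reduction lies over $0\in\A^2$ if and only if $r>r_{\min}$. Its $i$th homogeneous coordinate is the leading coefficient of $x_i$ if $i$ attains the minimum
\[\mu(r)=\min_i\,(\val x_i+rd_i),\]
and is zero otherwise.

The function $\mu$ is concave and piecewise linear. List its break points larger than $r_{\min}$, together with $r_{\min}$ if it is finite, as $r_1<\dots<r_l$. Let $y_j$ be the reduction at $r_j$; it is not fixed. On each of the remaining open intervals the reduction is a constant fixed point, and these are the $f_j$. Letting $t\to0$ retains the non-zero coordinates of least weight, which are those that attain the minimum just to the right of $r_j$. So $y_j^+=f_j$, and likewise $y_j^-=f_{j-1}$.

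In the same way, $f_l$ is the specialisation of $\gamma^+$, and $f_0$, if present, is that of $\gamma^-$. The assertions on levels now follow from Proposition~\ref{prop:action}.
\end{proof}

The set $U_c$ meets such a list in a simple way. Let $\gamma\in U_c(K)$, so that $c(P_0)>0$ and $c(P_l)<1$, and let $j$ be the first index with $c(P_j)<1$. Then $c(P_i)=1$ for $i<j$, and $c(P_i)=0$ for $i>j$. Hence the reductions of $\gamma$ in $U_c$ are
\begin{equation}\label{eq:section}
\begin{cases}
y_j\text{ alone},&\text{if }c(P_j)=0;\\
f_j\text{ and its neighbours in the list},&\text{if }0<c(P_j)<1.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:existence}
The open set $U_c$ has a good quotient, which is a proper scheme.
\end{proposition}

\begin{proof}
Call an invariant open set $W\subseteq U_c$ \emph{saturated} if it contains the closure in $U_c$ of each of its orbits.

\medskip\noindent\textbf{Charts.}
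We show that every $y\in U_c$ has a saturated affine neighbourhood. An invariant open set that contains a limit of $y$ also contains $y$. So we may assume that $y$ is fixed, or else has no limit in $U_c$. The set
\[V=\{z\in Y\ :\ \sing z\preceq\sing y,\ \core z\succeq\core y\}\]
is an invariant open neighbourhood of $y$ in $U_c$. A high power of an ample equivariant line bundle has a section vanishing on $Y\smallsetminus V$ but not at $y$, and we may take this section to be an eigenvector. After twisting by a character, we get an invariant section $s$ of an ample bundle $L$. The open set $W=\{s\neq0\}$ is affine, and $y\in W\subseteq V$.

Suppose that $z\in W$ has a limit $f\in U_c$. Then $f\in\Atom_Q$ with $0<c(Q)<1$. If $f=z^-$, then $Q\preceq\sing y$, and $c(\sing y)>0$ forces equality. If $f=z^+$, then $Q\succeq\core y$, and $c(\core y)<1$ forces equality. In both cases $y$ has a limit in $\Atom_Q\subseteq U_c$, so $y\in\Atom_Q$ by our assumption. As $\Atom_Q$ is connected, $w_L(f)=w_L(y)=0$. Lemma~\ref{lem:weights} gives $s(f)\neq0$, so $W$ is saturated.

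\medskip\noindent\textbf{Gluing.}
The intersection of two saturated affine open sets is saturated and affine. Suppose that $W'\subseteq W$ are saturated and affine. No orbit closure of a point of $W'$ meets the invariant closed set $W\smallsetminus W'$. So $W'$ is the preimage of an open subset of $W/\!\!/T=\Spec\OO(W)^T$, and that subset is $W'/\!\!/T$. The quotients of finitely many charts therefore glue to a good quotient $U_c\to M$, with $M$ a scheme of finite type.

\medskip\noindent\textbf{Properness.}
Conditions (E) and (S) of Lemma~\ref{lem:valuative} hold by \eqref{eq:section}.
\end{proof}

\begin{proposition}\label{prop:converse}
If an invariant open set $U\subseteq Y$ has a proper good quotient, then $U=U_c$ for some BKN function $c$.
\end{proposition}

\begin{proof}
We may assume that $U$ is not empty. By Lemma~\ref{lem:valuative} it satisfies (E) and (S). Put
\[\mathcal A=\{P\in\Pi_n: P\preceq\sing u\text{ for some }u\in U\},\qquad
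\mathcal B=\{P\in\Pi_n: P\succeq\core u\text{ for some }u\in U\}.\]
We will use the following remark. If $X\subseteq Y$ is irreducible and locally closed, and $X'\subseteq X$ is open and non-empty, then every point of $X$ is a reduction of some $\gamma\in X'(K)$: take a curve in $X$ through the point that meets $X'$. In particular, every point of $Y$ is a reduction of a smooth curve $\gamma\in U(K)$, whose chain runs from $-\infty$ to $\disc$.

\medskip\noindent\textbf{Step 1.} \emph{If $P$ is minimal in $\mathcal B$, then $\Core_P\smallsetminus\Atom_P\subseteq U$. If $Q$ is maximal in $\mathcal A$, then $\Sing_Q\smallsetminus\Atom_Q\subseteq U$.}

By minimality, $U$ meets the irreducible set $\Core_P$. So any $y\in\Core_P\smallsetminus\Atom_P$ is a reduction of some $\gamma\in(U\cap\Core_P)(K)$. In Lemma~\ref{lem:chain} we then have $P_l=P$ and $y=y_l$. The reductions other than $y_l$ and $f_l$ have core level smaller than $P$, so they are not in $U$. By (E), $U$ contains $y$ or $f_l=y^+$, and in either case it contains $y$. The second statement is proved in the same way, at the other end of the chain.

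\medskip\noindent\textbf{Step 2.} \emph{If $P\in\mathcal B$, $Q\in\mathcal A$ and $P\preceq Q$, then $P=Q$ and $\Atom_P\subseteq U$.}

We may assume that $P$ is minimal in $\mathcal B$ and that $Q$ is maximal in $\mathcal A$. Take any $y$ with $\sing y=P$ and $\core y=Q$, and write it as a reduction of a smooth curve $\gamma\in U(K)$. Then $P=P_i$ and $Q=P_j$ for some $1\leq i\leq j\leq l$. Put $y'=y_{j+1}$ if $j<l$, and $y'=f_l$ if $j=l$. Step 1 shows that $y_i\in U$, and that $y'\in U$ if $j<l$. If $j=l$, then $\disc\in\mathcal A$, so $U$ contains the only point $y'$ of $\Sing_\disc$.

By (S), the orbit closures of $y_i$ and $y'$ share a point $z\in U$. It satisfies
\[Q\preceq\sing z\preceq\core z\preceq P.\]
Hence $P=Q$ and $z=f_i=y$. Since $y$ was arbitrary, $\Atom_P\subseteq U$.

\medskip\noindent\textbf{Conclusion.}
Let $c$ be $1$ on $\mathcal A\smallsetminus\mathcal B$, $1/2$ on $\mathcal A\cap\mathcal B$, and $0$ outside $\mathcal A$. If $P\prec Q$ and $c(Q)>0$, then $P\in\mathcal A$, while $P\notin\mathcal B$ by Step 2. So $c$ is a BKN function, and $U\subseteq U_c$ by construction.

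Let $y\in U_c$, and write it as a reduction of some $\gamma\in U(K)$. In the first case of \eqref{eq:section}, $y$ is the only reduction of $\gamma$ in $U_c$, so $y\in U$ by (E). In the second case $f_j\in U$ by Step 2. As $f_j$ is a limit of $y$, again $y\in U$.
\end{proof}

\begin{remark}
Minimality is needed in Step 1. For $n\geq2$, the Deligne--Mumford locus meets $\Core_\disc$ but omits the irreducible cuspidal curves, which are not fixed points. Step 1 thus takes the place of \cite[Lemma 4.3(b)]{BDP}, which is stated without this hypothesis.
\end{remark}

\section{Much ado about projectivity}\label{sec:projectivity}

Let $0\leq m\leq n$. A BKN function $c$ is \emph{pure of level $m$} if it equals $1$ when $|P|<m$ and $0$ when $|P|>m$. Call a function on $\Pi_n$ \emph{additive} if it has the form
\[w(P)=a-\sum_{S\in P,\ |S|\geq2}b_S\]
for real numbers $a$ and $b_S$. Say that $w$ \emph{matches $c$ at $P$} if $w(P)$ is negative, zero or positive according as $c(P)=1$, $0<c(P)<1$ or $c(P)=0$. The following is \cite[Theorem 1.4]{BDP}.

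\begin{theorem}\label{thm:projectivity}
Let $c$ be pure of level $m$. The good moduli space of $\oM_{1,n}(c)$ is projective if and only if some additive function matches $c$ at every partition with $m$ blocks.
\end{theorem}

For an equivariant line bundle $L$ on $Y$, write $w_L(P)$ for its weight along $\Atom_P$. For example, $\lambda$ is the trivial bundle with weight $1$.

\begin{lemma}\label{lem:bundles}
\leavevmode
\begin{enumerate}
\item[(i)] The functions $w_L$ are additive, and they span the space of additive functions. Every invariant Weil divisor on $Y$ is $\QQ$-Cartier.
\item[(ii)] There is an ample equivariant line bundle $H$ on $Y$ with $w_H(P)=|P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The coefficients $a$ and $b_S$ can be recovered from the partitions with at most one non-singleton block. So the additive functions form a space of dimension $2^n-n$. For $\emptyset\neq S\subseteq[n]$, let $e_S(P)$ be $1$ if $S\in P$ and $0$ otherwise. Since $\sum_{S\ni i}e_S=1$ for each $i$, the $e_S$ span exactly this space.

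Let $\psi_i$ be the cotangent line at $p_i$, and consider a fixed point. If $p_i$ is on the core, then $\psi_i\cong\lambda$ there. If $p_i$ is on a tail, the rescaling automorphisms act trivially on $\psi_i$. So $w_{\psi_i}=e_{\{i\}}$. For $i\in I\subseteq[n]$, let $\psi_{i,I}$ be the pullback of $\psi_i$ along the map forgetting the markings outside $I$. Its weight function is $\sum_{S\cap I=\{i\}}e_S$. Taking $i\in J$ and $I=\{i\}\cup([n]\smallsetminus J)$ gives $\sum_{i\in S\subseteq J}e_S$. By induction on $|J|$, these weight functions span the additive functions.

The fibre of $Y$ over $0\in\A^2$ has codimension two by flatness, and its complement is a $T$-torsor over the smooth stack $\oM_{1,n}$. As $Y$ is normal,
\[\Pic^T(Y)\subseteq\operatorname{Cl}^T(Y)=\Pic(\oM_{1,n}).\]
The last group is rationally generated by the $2^n-n$ boundary divisors \cite[Theorems 2.1 and 2.2]{AC}. Comparing dimensions, we see that the $\psi_{i,I}$ span $\operatorname{Cl}^T(Y)\otimes\QQ$. This proves (i).

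(ii) Put $H_n=\bigotimes_{j=1}^n\psi_{j,[j]}$. Its weight at $P$ counts the indices $j$ that are least in their block, so it equals $|P|$. Let $\phi\colon Y_n\to Y_{n-1}$ be the projection. Then $H_n=\phi^*H_{n-1}\otimes\psi_n$. By \eqref{eq:canonical} we have $\psi_n=\omega_\phi(p_1+\dots+p_{n-1})$, which is $\phi$-ample.

We claim that each $\psi_i$ has non-negative degree on every complete curve in $Y_n$. This is vacuous for $n=1$, and by symmetry we may take $i=1$. Let $\Delta$ be the image of the section $p_1$ of $\phi$. The contraction gives a map $\phi^*\psi_1\to\psi_1$ that is an isomorphism outside $\Delta$. By induction, this settles the curves not contained in $\Delta$. On $\Delta$ the residue trivialises $\psi_n$. Exchanging $1$ and $n$ preserves $\Delta$, so $\psi_1$ is trivial there too. The claim follows.

If $H_{n-1}$ is ample, so is $\phi^*H_{n-1}^N\otimes\psi_n$ for $N\gg0$. Tensoring with the nef bundle $\psi_n^{N-1}$ shows that $H_n^N$ is ample on each fibre of $Y_n\to\A^2$. Hence $H=H_n$ is ample.
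\end{proof}

The bundle $H\otimes\lambda^{-m}$ used below plays the role of Smyth's class $\psi-\delta_0-m\lambda$ \cite{SmythII}.

\begin{proof}[Proof of Theorem~\ref{thm:projectivity}]
If $c(\disc)=1$, the stack is empty and $w=-1$ matches $c$. We therefore assume that $c(\disc)<1$. Let $q\colon U_c\to M$ be the good quotient.

\medskip\noindent\textbf{Sufficiency.}
The matching conditions are linear with rational coefficients. By Lemma~\ref{lem:bundles} we may thus assume that they are satisfied by some $w_L$. Replace $L$ by $L\otimes(H\otimes\lambda^{-m})^N$ with $N\gg0$. This adds $N(|P|-m)$ to the weight. Now $L$ is ample, and $w_L$ matches $c$ at every partition.

We apply the Hilbert--Mumford criterion for varieties projective over an affine base \cite{GHH}: a point $y$ is $L$-semistable if and only if $\pm w_L(y^\pm)\geq0$ for each limit that exists. By Proposition~\ref{prop:action}, the semistable locus is $U_c$. So $M$ is quasi-projective \cite[Theorem 1.10]{GIT}. It is also proper, hence projective.

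\medskip\noindent\textbf{Necessity.}
Embed $M$ in a projective space, with coordinates $s_0,\dots,s_r$ that do not vanish identically on $M$. The open sets $W_j=q^{-1}\{s_j\neq0\}$ are affine and cover $U_c$. Let $D_j$ be the closure in $Y$ of the divisor of $q^*s_j$, and let $D$ be the sum of the divisorial components of $Y\smallsetminus U_c$. The complement of a non-empty affine open set has pure codimension one, so $Y\smallsetminus W_j$ is the support of $D_j+D$.

For $N\gg0$, each divisor $\operatorname{div}(s_j/s_0)+D_0+ND$ is effective and has this support. By Lemma~\ref{lem:bundles}, $L=\OO(e(D_0+ND))$ is an equivariant line bundle for some $e>0$. The functions $(s_j/s_0)^e$ are invariant sections of $L$, with non-vanishing loci $W_j$.

We apply Lemma~\ref{lem:weights} to these sections. If $c(P)<1$, take $y$ with $\sing y=-\infty$ and $\core y=P$. Then $y\in U_c$, so $w_L(P)\geq0$. Equality holds exactly when $y^+\in U_c$, that is, when $c(P)>0$. If $c(P)=1$, take $y$ with $\sing y=P$ and $\core y=\disc$. Then $y\in U_c$ and $y^-\notin U_c$, so $w_L(P)<0$. Hence the additive function $w_L$ matches $c$ at every partition.
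\end{proof}

\end{document}
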